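\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eqdef}{\coloneqq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\NA}{\mathsf{NA}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\IQC}{\mathrm{IQC}}
\newcommand{\CQC}{\mathrm{CQC}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\NEP}{\mathrm{NEP}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\suc}{\mathsf{S}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\title{Disjunction and numerical existence\\ over intermediate and subminimal logics}
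\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct four intermediate predicate logics, one for each combination of having or lacking the disjunction property and the existence property, that generate the same extension of Heyting arithmetic. This extension has the disjunction property but not the numerical existence property. The construction combines a preservation theorem for the gluing of Kripke models with a translation of finite fragments of arithmetic into pure logic. We also show that no recursively enumerable example exists, even over subminimal arithmetic. This answers two recent questions on subminimal predicate logics.
\end{abstract}

\section{Introduction}

By a self-referential argument, Friedman~\cite{friedman} proves that every recursively enumerable extension of Heyting arithmetic with the disjunction property has the numerical existence property. For predicate logics the corresponding properties are independent: Nakamura~\cite{nakamura} gives an intermediate logic with the disjunction property but without the existence property, and Suzuki~\cite{suzuki} gives one for the converse. The recent paper~\cite{subminimal} compares the properties of a logic with those of the arithmetic based on it, for logics that extend the subminimal logic~$\mathbf{N}$ of~\cite{CJV}. It leaves the following questions open~\cite[Section~9.2]{subminimal}:
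\begin{enumerate}
\item For each of the four combinations of the disjunction and existence properties, is there a logic with that combination whose arithmetic has the disjunction property but not the numerical existence property? These are the four undecided entries of~\cite[Table~1]{subminimal}.
\item Does Friedman's theorem hold for the recursively enumerable extensions of minimal arithmetic, or more generally of arithmetic over~$\mathbf{N}$?
\end{enumerate}

We answer both questions affirmatively. The main contribution is the answer to the first one (Theorem~\ref{thm:four}), which we obtain in a stronger form: our logics lie between intuitionistic and classical logic, and all four have the same arithmetic. In particular, this arithmetic is a subtheory of Peano arithmetic. For the second question (Theorem~\ref{thm:friedman}) no new method is needed, as Friedman's argument can be arranged so that it uses no law of negation except extensionality.

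The difficulty in the first question is that we cannot add individual sentences to arithmetic. A logic is closed under substitution, so each new axiom comes with all its arithmetical instances, and the disjunction property has to survive all of them. We work with the bounded branching axioms of Gabbay and de Jongh~\cite{GdJ} and intersect, over all bounds, the predicate logics that they generate. Informally, the resulting arithmetic knows that there is a bound on branching but cannot name one. Its disjunction property comes from Smory\'nski's gluing of Kripke models~\cite{smorynski}, for which branching of degree two is enough.

\subsection{Predicate logics and their arithmetic}
\label{sec:logics}

Recall that \emph{pure} formulas are built from individual variables and predicate variables of all arities using $\wedge,\vee,\to,\neg,\forall,\exists$. They contain no function symbols and no equality. An \emph{instance} of a pure formula is obtained by substituting formulas, which may have additional free variables, for its predicate variables. A \emph{superintuitionistic logic} is a set of pure formulas that contains intuitionistic predicate logic $\IQC$ and is closed under modus ponens, generalization and taking pure instances. It is \emph{intermediate} if it is contained in classical predicate logic $\CQC$. Until Section~\ref{sec:subminimal}, `logic' means superintuitionistic logic. Every such logic extends~$\mathbf{N}$.

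We write $\IQC+\Gamma$ for the least logic containing $\Gamma$. Its members are the formulas intuitionistically derivable from universal closures of instances of members of~$\Gamma$ (see e.g.~\cite[Chapter~2]{GSS}). A logic $L$ has
\begin{itemize}
\item the \emph{disjunction property} $(\DP)$ if $A\vee B\in L$ implies $A\in L$ or $B\in L$, and
\item the \emph{existence property} $(\EP)$ if $\exists xA\in L$ implies $A[v/x]\in L$ for some variable~$v$.
\end{itemize}

Heyting arithmetic $\HA$ is formulated in intuitionistic logic with equality and has a symbol for each primitive recursive function. Its axioms are the universal closures of the successor axioms $\neg\,\suc x=0$ and $\suc x=\suc y\to x=y$, of the defining equations of the function symbols, and of the induction formulas. Its classical version is $\PA$. We write $\num{k}$ for the numeral of $k\in\N$. The \emph{arithmetic of $L$} is the theory $T_L$ obtained by adding to $\HA$ the universal closures of all arithmetical instances of members of~$L$. An arithmetical theory $T$ has
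\begin{itemize}
\item $\DP$ if $T\vdash A\vee B$ implies $T\vdash A$ or $T\vdash B$ for all \emph{sentences} $A,B$, and
\item the \emph{numerical existence property} $(\NEP)$ if, for each sentence $\exists xA(x)$ provable in $T$, there is $k\in\N$ with $T\vdash A(\num{k})$.
\end{itemize}
The former is called the sentential disjunction property in~\cite{subminimal}.

\subsection{Kripke models}
\label{sec:kripke}

A \emph{model} $K$ consists of a partially ordered set of nodes with a least element, its \emph{root}, a nonempty structure $K_w$ for each node $w$, and compatible homomorphisms $K_w\to K_{w'}$ for $w\leq w'$. The homomorphisms need not be injective, and we leave them implicit when moving parameters to higher nodes. Equality, if the language has it, is identity in each~$K_w$. The forcing relation $\Vdash$ is defined as usual, and is persistent along~$\leq$. We say that $K$ \emph{forces} a sentence if its root does, and that it \emph{refutes} the sentence otherwise.

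Intuitionistic logic is sound and strongly complete for these models: a formula $A$ is not derivable from a set $\Theta$ of sentences if and only if some model forces $\Theta$ and refutes $A$ under some assignment at the root. This is Kripke's completeness theorem~\cite[Chapter~2]{TvD}, with each domain divided by its equality relation.

\section{Gluing and bounded branching}
\label{sec:gluing}

Our logics are axiomatized by formulas that pass from the successors of a node to the node itself, provided that there are few successors.

\begin{definition}[guarded formulas]
For $m\geq1$, the \emph{Gabbay--de Jongh formula} $\beta_m$ is
\[
\beta_m(p_0,\ldots,p_m)\eqdef
\bigwedge_{i\leq m}\Bigl(\bigl(p_i\to\bigvee_{j\neq i}p_j\bigr)\to\bigvee_{j\neq i}p_j\Bigr)\to\bigvee_{i\leq m}p_i .
\]
A formula is \emph{$m$-guarded} if it has the form $B_1\to\cdots\to B_l\to\beta_m(A_0,\ldots,A_m)$ for some $l\geq0$ and arbitrary formulas $B_1,\ldots,B_l,A_0,\ldots,A_m$.
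\end{definition}

Note that every instance of an $m$-guarded formula is $m$-guarded. We say that nodes $w_1,\ldots,w_k>w$ \emph{cover} $w$ if for each $u>w$ there is an $i$ with $u\geq w_i$. The following is the soundness argument of~\cite{GdJ}, stated for a single sentence and with guards added.

\begin{theorem}[Preservation]
\label{thm:pres}
Let $w_1,\ldots,w_k$ cover $w$, where $0\leq k\leq m$, and let $C$ be an $m$-guarded sentence with parameters in $K_w$. If $w_i\Vdash C$ for all $i$, then $w\Vdash C$.
\end{theorem}
\begin{proof}
All nodes strictly above $w$ force $C$. It therefore suffices to assume that $w$ forces the guards $B_1,\ldots,B_l$ and the premise of $\beta_m(A_0,\ldots,A_m)$, and to show that $w$ forces some $A_i$. By persistence and the hypothesis, each $w_i$ forces $A_{e(i)}$ for some $e(i)\leq m$. As $k\leq m$, there is a $j\leq m$ different from all the $e(i)$. Then every node strictly above $w$ forces $\bigvee_{i\neq j}A_i$. If $w\Vdash A_j$, we are done. Otherwise $w\Vdash A_j\to\bigvee_{i\neq j}A_i$, and the $j$th conjunct of the premise gives $w\Vdash\bigvee_{i\neq j}A_i$.
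\end{proof}

\begin{corollary}
\label{cor:finite}
Suppose that $K$ has finitely many nodes, each with at most $m$ immediate successors. Then $K$ forces the universal closure of every instance of $\beta_m$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:pres} inductively, starting from the maximal nodes.
\end{proof}

\begin{definition}[gluing]
Let $K^1,\ldots,K^k$ be models, let $D$ be a structure, and let $h_i$ be a homomorphism from $D$ to the root structure of $K^i$. Their \emph{gluing} is the disjoint union of the $K^i$ together with a new root, which carries $D$ and is connected to the old roots by the~$h_i$.
\end{definition}

For the pure language we always take a nonempty set $D$ on which all predicate variables are false. Then arbitrary maps $h_i$ are homomorphisms.

\begin{corollary}
\label{cor:glue}
Let $m\geq2$. If two models force the universal closure of an $m$-guarded formula, then so does any gluing of them.
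\end{corollary}
\begin{proof}
Only parameters at the new root have to be considered, and this node is covered by the two old roots.
\end{proof}

To glue models of arithmetic we use the standard model $\N$ as the new root. Call a set $F$ of axioms of $\HA$ a \emph{fragment} if it contains the successor axioms and the defining equations of each function symbol occurring in it. These symbols form the \emph{language of $F$}. Any finitely many axioms and symbols are included in some finite fragment. A fragment proves each true equation $f(\num{k_1},\ldots,\num{k_l})=\num{k}$ of its language. Hence evaluation of numerals is a homomorphism from $\N$ to the root structure of any model of~$F$.

\begin{lemma}[Smory\'nski~\cite{smorynski}]
\label{lm:smor}
If $K^1,\ldots,K^k$ force a fragment $F$, then so does their gluing over $\N$.
\end{lemma}
\begin{proof}
The successor axioms and the defining equations hold in $\N$ and at all old nodes, so they are forced. Consider an induction axiom in $F$, and suppose that the new root forces $A(0)$ and $\forall x(A(x)\to A(\suc x))$. By induction on $n$, it forces $A(n)$ for each $n\in\N$. The old roots force $\forall xA(x)$ by their induction axiom. Thus the new root forces $\forall xA(x)$.
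\end{proof}

\section{Applications of gluing}
\label{sec:app}

We now define a logic $L$ and determine the properties of $L$ and $T_L$. Besides the formulas $\beta_m$ we use the $2$-guarded propositional formula
\[
\xi\eqdef(\delta\to p_0)\to\beta_2(p_0,p_1,p_2),
\qquad\text{where}\qquad
\delta\eqdef q\vee(q\to r\vee\neg r).
\]
Its purpose will become clear in Section~\ref{sec:variants}. For $n\geq2$ we define
\[
L_n\eqdef\IQC+\{\xi\}\cup\{\beta_m\mid m\geq n\}
\qquad\text{and}\qquad
L\eqdef\bigcap_{n\geq2}L_n .
\]
The logics $L_n$ decrease as $n$ grows. Their axioms are classical tautologies, so they and $L$ are intermediate.

\subsection{Properties of the logic}
\label{sec:logic}

\begin{theorem}
\label{thm:logic}
The logic $L$ has $\DP$ and $\EP$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:glue}, any gluing of two models of $L_n$ is a model of $L_n$. We use this to prove two claims about $L_n$.
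\begin{enumerate}
\item \emph{The logic $L_n$ has $\DP$.} Suppose that $A,B\notin L_n$. Take models of $L_n$ refuting $A$ and $B$ under assignments $g_1$ and $g_2$ respectively. Glue them over the product of their root domains, using the projections. By persistence, the new root forces neither $A$ nor $B$ under the assignment $v\mapsto(g_1v,g_2v)$. Hence $A\vee B\notin L_n$.
\item \emph{If $\exists xA\in L_n$ and $D=\{v_0,\ldots,v_k\}$ is a set of variables containing those free in $\exists xA$, then $A[v_i/x]\in L_n$ for some $i\leq k$.} Suppose not. For each $i$, take a model $K^i$ of $L_n$ refuting $A[v_i/x]$ under an assignment $g_i$ on $D$. Let $M^0$ be the gluing of two copies of $K^0$ over $D$ via $g_0$. For $i<k$, let $M^{i+1}$ be the gluing of $M^i$ and $K^{i+1}$ over $D$ via the identity and $g_{i+1}$. Then $M^k$ is a model of $L_n$ with root domain $D$, and it refutes every $A[v_i/x]$ under the identity assignment. So it refutes $\exists xA$, a contradiction.
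\end{enumerate}
If $A\vee B\in L$, then by (1) one of the disjuncts belongs to $L_n$ for infinitely many $n$. Because the $L_n$ decrease, it belongs to $L$. The same argument gives $\EP$ from (2), since the finite set $D$ does not depend on~$n$.
\end{proof}

\subsection{Lifting to arithmetic}
\label{sec:lift}

The last step of the above proof does not apply directly to $T_L$. This theory is generated by an intersection of logics, and we do not know it to be the intersection of the theories $T_{L_n}$. We solve the problem by working inside a finite fragment, whose axioms can be moved into the premise of a single pure formula.

For a fragment $F$, let $F[L_n]$ be the theory in the language of $F$ axiomatized by $F$ and the universal closures of all instances, in that language, of the axioms of $L_n$. It proves all instances of members of $L_n$ in that language.

Let $F$ be finite. We introduce a binary predicate variable $E$ and, for each $k$-ary function symbol $f$ of $F$, a $(k+1)$-ary predicate variable $G_f$. Following the usual elimination of function symbols, we assign to each term $t$ a pure formula $t\doteq y$ by
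\[
x\doteq y\;\eqdef\;E(x,y)
\qquad
f(t_1,\ldots,t_k)\doteq y\;\eqdef\;\exists z_1\cdots z_k\Bigl(\bigwedge_i t_i\doteq z_i\wedge G_f(z_1,\ldots,z_k,y)\Bigr).
\]
The translation $A\mapsto A^\circ$ is given by $(s=t)^\circ\eqdef\exists y(s\doteq y\wedge t\doteq y)$ and commutes with all connectives and quantifiers. Let $\Phi_F$ be the conjunction of the translations of the members of $F$ and of the sentences stating that
\begin{itemize}
\item $E$ is an equivalence relation which each $G_f$ respects in all arguments, and
\item each $G_f$ is total and is single-valued up to $E$.
\end{itemize}

\begin{lemma}
\label{lm:lift}
A sentence $A$ is provable in $T_L$ if and only if there is a finite fragment $F$, whose language includes that of $A$, such that $F[L_n]\vdash A$ for all $n\geq2$.
\end{lemma}
\begin{proof}
Given a derivation of $A$ in $T_L$, take a finite fragment that includes its function symbols and its axioms from $\HA$. This fragment is as required because $L\subseteq L_n$.

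Conversely, let $F$ be given. By induction on terms and formulas, $\Phi_F$ intuitionistically implies that for each $t$ there is a $y$ with $t\doteq y$, unique up to $E$, that each formula $B^\circ$ respects $E$, and that
\[
t\doteq y\to\bigl((B[t/x])^\circ\leftrightarrow B^\circ[y/x]\bigr).
\]
Hence the translations of the quantifier and equality axioms follow from $\Phi_F$, and the translation preserves derivability under this assumption. Moreover, the translation of an arithmetical instance of a pure formula is a pure instance of the same formula. So $F[L_n]\vdash A$ gives $\Phi_F\to A^\circ\in L_n$. This formula does not depend on $n$, and thus it belongs to $L$. Now substitute $x=y$ for $E(x,y)$ and $f(\vec x)=y$ for $G_f(\vec x,y)$. In the resulting instance the premise is provable in $\HA$ and the conclusion is equivalent to $A$. Therefore $T_L\vdash A$.
\end{proof}

\subsection{The disjunction property}

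\begin{theorem}
\label{thm:dp}
The theory $T_L$ has $\DP$.
\end{theorem}
\begin{proof}
Each theory $F[L_n]$ has $\DP$. Indeed, if it proves neither of the sentences $A$ and $B$, we glue countermodels for them over $\N$. The result refutes $A\vee B$, and it is a model of $F[L_n]$ by Lemma~\ref{lm:smor} and Corollary~\ref{cor:glue}.

Now let $T_L\vdash A\vee B$. Lemma~\ref{lm:lift} gives a finite fragment $F$ with $F[L_n]\vdash A\vee B$ for all $n$. One of the disjuncts is then provable in $F[L_n]$ for infinitely many $n$, and hence for all $n$ because these theories decrease. By Lemma~\ref{lm:lift} again, it is provable in $T_L$.
\end{proof}

\subsection{Failure of numerical existence}

Our goal is to express an instance of $\beta_m$ by one arithmetical formula in which $m$ is a variable. To make all these instances unprovable, we use a flexible formula in the sense of Mostowski~\cite{mostowski} and Kripke~\cite{kripke}. We recall the short proof of the case that we need.

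\begin{lemma}
\label{lm:flex}
There is a formula $\theta(i)$ such that $\PA+\forall i(\theta(i)\leftrightarrow i=\num{k})$ is consistent for every $k\in\N$.
\end{lemma}
\begin{proof}
By the recursion theorem there is a program $e$ with the following behaviour, where $\theta(i)$ states that $e$ halts with output $i$. It searches for a $\PA$-proof of a sentence $\neg\forall i(\theta(i)\leftrightarrow i=\num{k})$, and outputs the $k$ of the first proof found. If $e$ halted with output $k$, then $\PA$ would verify this computation and prove $\forall i(\theta(i)\leftrightarrow i=\num{k})$ as well as its negation. So $e$ does not halt, which means that no such proof exists.
\end{proof}

We define
\[
\begin{aligned}
\psi(x,i)&\eqdef\exists j\leq x\,(\neg\,j=i\wedge\theta(j))\\
B(x)&\eqdef\Bigl(\forall i\leq x\,\bigl((\theta(i)\to\psi(x,i))\to\psi(x,i)\bigr)\Bigr)\to\exists i\leq x\,\theta(i).
\end{aligned}
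\]
Fix a finite fragment $F$ that includes the symbols of $B$ and proves
\[
\forall x(x\leq0\leftrightarrow x=0)
\qquad\text{and}\qquad
\forall xy(x\leq\suc y\leftrightarrow x\leq y\vee x=\suc y).
\]
In $F$ a quantifier bounded by a numeral unfolds to a finite conjunction or disjunction, and distinct numerals are provably distinct. Therefore, for every $m\geq1$,
\[
\label{eq:unfold}\tag{$\dagger$}
F\vdash B(\num{m})\leftrightarrow\beta_m\bigl(\theta(\num{0}),\ldots,\theta(\num{m})\bigr).
\]

\begin{theorem}
\label{thm:nep}
The theory $T_L$ proves $\exists xB(\suc x)$, but it does not prove $B(\num{m})$ for any $m\geq1$. In particular, it lacks $\NEP$.
\end{theorem}
\begin{proof}
By (\ref{eq:unfold}) we have $F[L_n]\vdash B(\num{n})$, and thus $F[L_n]\vdash\exists xB(\suc x)$, for all $n\geq2$. The first claim follows by Lemma~\ref{lm:lift}.

Given $m\geq1$, we choose for each $k\leq m$ a classical model $M_k$ of $\PA+\forall i(\theta(i)\leftrightarrow i=\num{k})$. We view these as models with one node, and let $K$ be their gluing over $\N$. Then $K$ is a model of $T_L$:
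\begin{itemize}
\item It forces $\HA$ by Lemma~\ref{lm:smor}.
\item It forces all instances of $\beta_l$ for $l\geq m+1$ by Corollary~\ref{cor:finite}.
\item It forces all instances of $\delta$. This is clear at the leaves. If the root does not force the formula substituted for $q$, then only leaves can force it, and these satisfy excluded middle. Consequently $K$ forces all instances of $\xi$, because its guard now yields $p_0$ and hence the conclusion of $\beta_2$.
\end{itemize}
So $K$ forces all instances of members of $L_{m+1}\supseteq L$.

It remains to see that $K$ refutes $\beta_m(\theta(\num{0}),\ldots,\theta(\num{m}))$. The leaf $M_k$ forces $\theta(\num{i})$ exactly when $i=k$. Since there are at least two leaves, the root forces no $\theta(\num{i})$. For each $i\leq m$, the only nodes not forcing $\bigvee_{j\neq i}\theta(\num{j})$ are $M_i$ and the root. Neither of them forces $\theta(\num{i})\to\bigvee_{j\neq i}\theta(\num{j})$, as $M_i$ witnesses. Thus the root forces the premise of the instance but not its conclusion. By (\ref{eq:unfold}), $K$ refutes $B(\num{m})$.
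\end{proof}

\section{Variants of the logic and generalization of Friedman's theorem}
\label{sec:variants}

We have obtained the required arithmetic from a logic with both $\DP$ and $\EP$. We now remove either or both of these properties without changing the arithmetic, and then show that such examples cannot be recursively enumerable.

The idea is that arithmetic cannot detect what a logic says about domains with fewer than three elements. Let
\[
\tau\eqdef\exists x(U(x)\wedge V(x))\wedge\exists x(U(x)\wedge\neg V(x))\wedge\exists x\neg U(x).
\]
Any node forcing $\tau$ has at least three elements. We write $\tau_A$ for a copy of $\tau$ whose predicate variables do not occur in $A$.

\begin{lemma}
\label{lm:same}
If a logic $L'\subseteq L$ contains $\tau_A\to A$ for every $A\in L$, then $T_{L'}=T_L$.
\end{lemma}
\begin{proof}
Any arithmetical substitution in $A$ extends to $\tau_A\to A$ by reading $U(x)$ as $\neg\,x=0$ and $V(x)$ as $x=\num{1}$. The premise then becomes a theorem of $\HA$.
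\end{proof}

We also need a countermodel for $\xi$. Let $W$ be the partial order with six nodes
\[
w\;<\;u_0,u_1,u_2\;<\;s\;<\;t
\]
in which the $u_i$ are incomparable.

\begin{lemma}
\label{lm:xi}
Some valuation on $W$ refutes $\xi$.
\end{lemma}
\begin{proof}
Let $p_i$ hold at $u_i,s,t$, let $q$ hold at $s,t$, and let $r$ hold at $t$ only. The node $s$ forces $q$ but not $r\vee\neg r$, so $\delta$ is forced only at $s$ and $t$. Hence $w\Vdash\delta\to p_0$. The only nodes not forcing $\bigvee_{j\neq i}p_j$ are $w$ and $u_i$, and neither forces $p_i\to\bigvee_{j\neq i}p_j$. So $w$ forces the premise of $\beta_2$. But it forces no $p_i$.
\end{proof}

\subsection{Removing the disjunction property}

For $d\in\{1,2\}$, let $C_d$ be the set of pure formulas valid in all models that have the same $d$-element domain at each node, with identity maps between the nodes. This is a logic, and it contains $\neg\tau$. The relevance of one-element domains to separating $\EP$ from $\DP$ is known from Suzuki's work~\cite{suzuki}.

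\begin{theorem}
\label{thm:nodp}
The logics $L\cap C_1$ and $L\cap C_2$ both have arithmetic $T_L$ and both lack $\DP$. The first has $\EP$ and the second does not.
\end{theorem}
\begin{proof}
Lemma~\ref{lm:same} applies because $\neg\tau\in C_d$. Both logics contain $\xi\vee\neg\tau$. But $\xi\notin C_d$ by Lemma~\ref{lm:xi}, and $\neg\tau\notin L$ because $L\subseteq\CQC$. So $\DP$ fails.

If $\exists xA\in L\cap C_1$, then $A[v/x]\in L$ for some $v$ by Theorem~\ref{thm:logic}. Over a one-element domain this formula is equivalent to $\exists xA$, so it belongs to $C_1$ too.

For $L\cap C_2$, we take a new unary predicate variable $R$ and consider
\[
G(x)\eqdef\bigl(\xi\wedge(R(x)\leftrightarrow R(y))\bigr)\vee\bigl(\neg\tau\wedge(R(x)\leftrightarrow R(z))\bigr).
\]
We have $G(y)\in L$ and $G(z)\in C_2$, and thus $\exists xG(x)\in L\cap C_2$. If $v$ is a variable other than $y$, then $G(v)$ is false in a classical structure in which $\tau$ and $R(y)$ hold and $R(v)$ fails. So $G(v)\notin L$. Finally, $G(y)\notin C_2$: extend the valuation of Lemma~\ref{lm:xi} to a two-element domain so that $R(y)$ holds everywhere and $R(z)$ nowhere.
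\end{proof}

\subsection{Removing only the existence property}

In the proof of Theorem~\ref{thm:logic}, $\DP$ uses only gluing over a product, whereas $\EP$ uses gluing over a set of variables. The former also preserves an existential quantifier in front of a guarded formula. This suggests replacing $\xi$ by two of its consequences:
\[
H(x)\eqdef\neg\bigl(R(x)\to\forall yR(y)\bigr)\to\xi,
\]
\[
L^*_n\eqdef\IQC+\{\tau\to\xi,\ \exists xH(x)\}\cup\{\beta_m\mid m\geq n\},
\qquad
L^*\eqdef\bigcap_{n\geq2}L^*_n .
\]

\begin{theorem}
\label{thm:noep}
The logic $L^*$ has arithmetic $T_L$. It has $\DP$ but not $\EP$.
\end{theorem}
\begin{proof}
We have $L^*_n\subseteq L_n$ because both new axioms follow from $\xi$. Conversely, let $A\in L_n$. Then $A$ is derivable from universal closures of instances of $\xi$ and of the $\beta_m$ with $m\geq n$. For each such closure $\xi'$ of an instance of $\xi$, we have $\tau_A\to\xi'\in L^*_n$. Hence $\tau_A\to A\in L^*_n$, and Lemma~\ref{lm:same} gives $T_{L^*}=T_L$.

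For $\DP$, it suffices by the proof of Theorem~\ref{thm:logic} to show that the gluing of two models of $L^*_n$ over the product of their root domains is a model of $L^*_n$. Corollary~\ref{cor:glue} covers $\tau\to\xi$ and the $\beta_m$. Consider an instance $\exists xH'(x)$ of the remaining axiom, with parameters at the new root. The two old roots force $H'(a_1)$ and $H'(a_2)$ respectively, for some elements $a_1$ and $a_2$. These are the images of the pair $a=(a_1,a_2)$. As $H'(a)$ is $2$-guarded, the new root forces it by Theorem~\ref{thm:pres}.

To refute $\EP$, we equip $W$ with the constant domain $\{0,1\}$. The formulas valid under all valuations on this frame form a logic, and this logic contains $L^*_3$:
\begin{itemize}
\item It contains $\beta_m$ for $m\geq3$ by Corollary~\ref{cor:finite}.
\item It contains $\neg\tau$ and hence $\tau\to\xi$.
\item It contains $\exists xH(x)$. Given a valuation, the greatest node $t$ is classical, so it forces $R(a)\to\forall yR(y)$ for some $a\in\{0,1\}$. Then no node forces the premise of $H(a)$.
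\end{itemize}
Now extend the valuation of Lemma~\ref{lm:xi} so that $R(0)$ holds everywhere and $R(1)$ nowhere. The root forces the premise of $H(0)$ but not $\xi$. Therefore $H(v)\notin L^*$ for every variable $v$, although $\exists xH(x)\in L^*$.
\end{proof}

Theorems~\ref{thm:logic}, \ref{thm:dp}, \ref{thm:nep}, \ref{thm:nodp} and~\ref{thm:noep} together answer the first question of the introduction.

\begin{theorem}
\label{thm:four}
The following four intermediate predicate logics have the indicated properties:
\[
\begin{array}{c|cccc}
 & L & L^* & L\cap C_1 & L\cap C_2\\ \hline
\DP & \text{yes} & \text{yes} & \text{no} & \text{no}\\
\EP & \text{yes} & \text{no} & \text{yes} & \text{no}
\end{array}
\]
They all have the same arithmetic. It lies between $\HA$ and $\PA$, and has $\DP$ but not $\NEP$.
\end{theorem}

\subsection{Subminimal arithmetic}
\label{sec:subminimal}

We finally turn to recursively enumerable theories. The logic $\mathbf{N}$ consists of the intuitionistic rules for $\wedge,\vee,\to,\forall,\exists$ and the single negation scheme
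\[
(A\leftrightarrow B)\to(\neg A\leftrightarrow\neg B).
\]
Let $\NA$ be the theory over $\mathbf{N}$ with the equality axioms and the arithmetical axioms of Section~\ref{sec:logics}, and let $\MA$ be its extension to minimal logic. Both have symbols for all primitive recursive functions. We call a formula \emph{positive} if it does not contain $\neg$, and write ${\sim}A$ for $A\to0=\num{1}$. We use only the following two facts about $\NA$:
\begin{enumerate}
\item[(a)] It proves $x=y\to(A(x)\leftrightarrow A(y))$ for every formula $A$. This follows by induction on $A$, using the above scheme for negations.
\item[(b)] It proves every theorem of $\HA$ in which $\neg$ is replaced by $\sim$. Indeed, using the function defined by $h(0,x,y)=x$ and $h(\suc z,x,y)=y$, it proves $\suc z=0\to x=y$. This gives ${\sim}\,\suc z=0$ and, by induction on $A$, also $0=\num{1}\to A$ for every positive $A$. All other axioms and rules of $\HA$ translate to axioms and rules of $\NA$.
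\end{enumerate}
We do not assume that $0=\num{1}$ implies formulas containing $\neg$.

Fix a recursively enumerable extension $T$ of $\NA$ with $\DP$. Let $\Prf(y,z)$ be a primitive recursive relation, written as an equation, such that $T\vdash A$ if and only if $\Prf(n,\gn{A})$ is true for some $n$. The order relations are written as equations too. By diagonalization, a sentence may contain closed terms that evaluate to its own code or to a primitive recursive function of that code. The two steps below follow Friedman~\cite{friedman}.

\begin{lemma}
\label{lm:sound}
Suppose that $T\nvdash0=\num{1}$. If $P(x)$ is an equation and $T$ proves the sentence $\exists xP(x)$, then this sentence is true.
\end{lemma}
\begin{proof}
Suppose that it is false. Consider the positive sentence
\[
\rho\eqdef\exists y\bigl((P(y)\vee\Prf(y,c'))\wedge\forall z(\Prf(z,c)\to y<z)\bigr),
\]
where the closed terms $c$ and $c'$ evaluate to $\gn{\rho}$ and $\gn{{\sim}\rho}$. The matrix of $\rho$ is decidable in $\HA$. If $P(x)$ holds and some $y>x$ witnesses $\rho$, then so does $x$. Hence $\HA$ proves that $\exists xP(x)$ implies the decidability of $\rho$. By (b) we get $T\vdash\rho\vee{\sim}\rho$, and by $\DP$ there are two cases.
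\begin{itemize}
\item $T\vdash\rho$. Choose $n$ with $\Prf(n,\gn{\rho})$. As $T\nvdash{\sim}\rho$, both $P(y)$ and $\Prf(y,c')$ are false for all $y<n$. These finitely many facts give $\NA\vdash{\sim}\rho$ by (b).
\item $T\vdash{\sim}\rho$. Choose $n$ with $\Prf(n,\gn{{\sim}\rho})$. As $T\nvdash\rho$, the relation $\Prf(z,c)$ is false for all $z\leq n$. So $\NA\vdash\rho$ by (b), with witness $\num{n}$.
\end{itemize}
In both cases $T\vdash0=\num{1}$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:friedman}
Every recursively enumerable extension of $\NA$ with $\DP$ has $\NEP$. In particular, this holds for the recursively enumerable extensions of $\MA$.
\end{theorem}
\begin{proof}
Let $T$ be as above, and let it prove the sentence $\exists xA(x)$, where $A$ may contain $\neg$. If $T\vdash0=\num{1}$, then $T\vdash\forall x(x=0)$ by (b), and thus $T\vdash A(0)$ by (a). So we may assume that $T\nvdash0=\num{1}$. Let
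\[
C\eqdef\exists x\bigl(A(x)\wedge\forall y(\Prf(y,c)\to x\leq y)\bigr),
\]
where the closed term $c$ evaluates to $\gn{C}$. By a bounded search and (b), $\NA$ proves the positive formula
\[
\forall y(\Prf(y,c)\to x\leq y)\vee\exists y\,\Prf(y,c).
\]
Together with $\exists xA(x)$, this yields $T\vdash C\vee\exists y\,\Prf(y,c)$. By $\DP$, the theory $T$ proves one of the disjuncts. If it proves the second, then that disjunct is true by Lemma~\ref{lm:sound}. So $T\vdash C$ in either case. Choose $n$ with $\Prf(n,\gn{C})$. Then $T\vdash\Prf(\num{n},c)$, and hence $T\vdash\exists x(A(x)\wedge x\leq\num{n})$. By (b) and (a) we get
\[
T\vdash A(\num{0})\vee\cdots\vee A(\num{n}),
\]
and repeated use of $\DP$ gives $T\vdash A(\num{k})$ for some $k\leq n$.
\end{proof}

\begin{remark}
None of the logics in Theorem~\ref{thm:four} is recursively enumerable, and by Theorem~\ref{thm:friedman} this cannot be avoided by passing to logics with a weaker negation. Note also that Section~\ref{sec:app} remains valid if the axiom $\xi$ is omitted. Hence $\bigcap_n(\IQC+\{\beta_m\mid m\geq n\})$ is not recursively enumerable either, whereas the corresponding intersection of propositional logics is just intuitionistic propositional logic~\cite{GdJ}.
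\end{remark}

\end{document}
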